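\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1
  \rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}

\begin{document}

\title[A short proof of well-posedness for the thin-film equation]{A short proof of well-posedness for the thin-film equation with general mobility in the perfect-wetting regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

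\begin{abstract}
We give a short proof of the theorem of Gnann and Wisse on global well-posedness, partial regularity, and stability for $h_t+(h^nh_{zzz})_z=0$ with zero contact angle and $n\in(1,3)\setminus\{\frac32\}$. Once the two leading terms at the contact line are removed, the linearized operator is conjugate to multiplication by $1/x$. The conjugation is an explicit Mellin multiplier, a quotient of four Gamma functions, and it is an isomorphism between weighted Sobolev spaces. The linear problem thereby becomes an ordinary differential equation in time. This replaces the coercivity analysis, the variational construction of the resolvent, and the time discretization of the original proof. Beyond textbook facts we use only de Simon's theorem on maximal regularity in Hilbert spaces. The result is obtained in the original spaces and under weaker hypotheses.
\end{abstract}

\maketitle
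\tableofcontents

\section{Introduction}

\subsection{The Thin-Film Equation as a Free-Boundary Problem}
This paper concerns the problem
\begin{subequations}\label{tfe}
\begin{align}
h_t+(h^nh_{zzz})_z&=0 &&\text{for } t>0,\ z>Z(t),\\
h=h_z&=0 &&\text{for } t>0,\ z=Z(t),\label{tfe-b}\\
\lim_{z\searrow Z(t)}h^{n-1}h_{zzz}&=Z_t(t) &&\text{for } t>0.\label{tfe-c}
\end{align}
\end{subequations}
It is the lubrication model for a viscous film of height $h$ that is driven by surface tension and wets the half-line $z>Z(t)$, see \cite{Bonn,Oron}. The exponent $n$ records the slip law at the substrate, with $n=2$ for Navier slip and $n=3$ for no slip. By \eqref{tfe-b} the film meets the substrate tangentially, which is the case of perfect wetting, and by \eqref{tfe-c} the contact line moves with the fluid. We take $n\in(1,3)\setminus\{\frac32\}$.

\medskip

Weak solutions go back to \cite{BBD,BeF,BP}, and a uniqueness class for them has recently been described in \cite{TC}. Classical solutions near a special profile were constructed for $n=1$ in \cite{GKO,John,Seis} and for nonzero contact angles in \cite{Kn11,Kn15}. Giacomelli, Gnann, Kn\"upfer, and Otto \cite{GGKO} treated zero contact angle for $n$ in an interval around $2$, and \cite{G16} gives higher regularity for $n=2$. Gnann and Wisse \cite[Theorem~2.3]{GW} reached all $n\in(1,3)\setminus\{\frac32\}$ by measuring time integrability in $L^p$. The later papers \cite{GI,GLN} study other thin-film equations, and we know of no second proof of their theorem.

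\medskip

Most of the work in \cite{GW} goes into the linearized operator $x^{-1}\pp(D)$. Here $D=x\partial_x$, and $\pp$ is a quartic polynomial with roots $\gamma_1,\gamma_2<0$, $0$, and $\beta\in(0,1)$. Our proof rests on the identity
\begin{equation}\label{key}
TP\,x^{-1}\pp(D)=x^{-1}\,TP,\qquad P:=D(D-\beta),\qquad
T:=\frac{\Gamma(1-\gamma_1+D)\,\Gamma(1-\gamma_2+D)}{\Gamma(1-D)\,\Gamma(1+\beta-D)}.
\end{equation}
The operator $P$ removes the terms $1$ and $x^\beta$ from the expansion of a solution at $x=0$. In $T$, the exponential factors in Stirling's formula cancel, so $T$ only shifts the number of derivatives. That shift matches the weights in such a way that the maximal-regularity spaces of $x^{-1}\pp(D)$ are carried to those of multiplication by $1/x$. The semigroup becomes multiplication by $e^{-t/x}$.

\medskip

Several ingredients are borrowed. The spaces and the use of de Simon's theorem are from \cite{GW}. Applying a polynomial in $D$ to the equation, undoing it by Hardy's inequality, and expanding the nonlinearity around the boundary value are ideas of \cite{GGKO,G16,GW}. Transforms whose Mellin symbols are quotients of Gamma functions generalize the Hankel transform and are classical \cite{Fox,Narain}, as is their link with operators of hyper-Bessel type \cite{Kir}. Patie and Sarkar \cite{PaS} use related multipliers for the spectral representation of self-similar Markov semigroups, and difference equations in the Mellin variable occur in Hele-Shaw problems with corners \cite{BaF}. Power weights in time are handled by the argument of Stein \cite{Stein} and Pr\"uss and Simonett \cite{PrS}, and time traces by Lions' method \cite[\S3.12]{BL}; we include both arguments. What appears to be new is the use of \eqref{key} to obtain the weighted estimates for the thin-film equation. No result of \cite{GW} enters the proof.

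\subsection{Notation}
The relation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$ and on the indices of the spaces involved. Two-sided bounds are denoted by $\sim$. Differential operators act on all factors to their right. For a Banach space $X$ we abbreviate $L^p(X):=L^p(0,\infty;X)$, and $BC^0(X)$ is the space of bounded continuous maps $[0,\infty)\to X$.

\subsection{Outline}
In \S\ref{sec-setting} we recall the transformed problem, define the spaces, and state the result, Theorem~\ref{thm-main}. In \S\ref{sec-linear} we prove \eqref{key} and deduce maximal regularity for the linear problem. The nonlinear estimate and the fixed-point argument follow in \S\ref{sec-nonlinear}, and \S\ref{sec-remarks} comments on the range of $n$.

\section{Setting and Main Result}\label{sec-setting}

\subsection{The Nonlinear Cauchy Problem}
The theorem is a statement about \eqref{tfe} in von Mises coordinates, which we take from \cite[\S2.1]{GW}. For $n<\frac32$ the reference profile is the stationary solution $z_+^2$, and one sets
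\[
h(t,Z(t,y))=y^2,\qquad x=(4-2n)^{-4}y^{4-2n},\qquad H=1/Z_y.
\]
For $n>\frac32$ it is the traveling wave $x^{3/n}$, and one sets $h(t,Z(t,x))=x^{3/n}$ and $H=1/Z_x$. In both cases the equation becomes $H_t+x^{-1}\MM(H,\dots,H)=0$, where
\begin{equation}\label{def-M}
\MM(H_1,\dots,H_5):=
\begin{cases}
H_1H_2\big(D+\frac{2n-3}{4-2n}\big)\big(D+\frac{2n-1}{4-2n}\big)H_3\,D\,H_4\big(D+\frac1{4-2n}\big)H_5, & n<\frac32,\\[1mm]
H_1H_2\,D\big(D+\frac3n\big)H_3\big(D+\frac3n-2\big)H_4\big(D+\frac3n-1\big)H_5, & n>\frac32.
\end{cases}
\end{equation}
The reference profile corresponds to $H=1$, and $\MM(1,\dots,1)=0$. The linearization there is
\begin{equation}\label{def-p}
\pp(D)u:=\MM(u,1,\dots,1)+\dots+\MM(1,\dots,1,u)=(D-\gamma_1)(D-\gamma_2)D(D-\beta)u.
\end{equation}
For $n<\frac32$ we have $\gamma_1=-\frac1{2-n}$, $\gamma_2=\frac{1-2n}{4-2n}$, and $\beta=\frac{3-2n}{4-2n}$. For $n>\frac32$ we have $\gamma_1=-\frac3n$, and $\gamma_2<\beta$ are the roots of $\zeta^2+(\frac9n-4)\zeta-3(2-\frac3n)(\frac3n-1)$. This quadratic is negative at $0$ and equals $3(\frac3n-1)^2>0$ at $1$. Hence in both cases
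\begin{equation}\label{roots}
\gamma_1,\gamma_2\le0<\beta<1.
\end{equation}
For $u:=H-1$ the problem to be solved is
\begin{equation}\label{cauchy}
\partial_tu+x^{-1}\pp(D)u=\NN(u)\quad\text{for } t,x>0,\qquad u|_{t=0}=u^{(0)},
\end{equation}
with $\NN(u):=x^{-1}\big(\pp(D)u-\MM(1+u,\dots,1+u)\big)$.

\subsection{Norms and Spaces}

\subsubsection{Weighted Sobolev Spaces}
For $r,\alpha\in\R$, let $H_{r,\alpha}$ be the space of real distributions $u$ on $(0,\infty)$ such that $x^{-\alpha}u$, as a function of $\log x$, lies in $H^r(\R)$. The Fourier transform of this function is the Mellin transform $\hat u(\zeta)=\int_0^\infty x^{-\zeta}u\,\frac{\d x}x$ on the line $\Re\zeta=\alpha$, and we set
\[
|u|_{r,\alpha}^2:=\frac1{2\pi}\int_\R(1+\xi^2)^r\,|\hat u(\alpha+i\xi)|^2\,\d\xi .
\]
On the Mellin side $D$ is multiplication by $\zeta$, and $\widehat{x^{-1}u}(\zeta-1)=\hat u(\zeta)$. Moreover,
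\[
|Du|_{r-1,\alpha}\lesssim|u|_{r,\alpha},\qquad |x^{-b}u|_{r,\alpha}=|u|_{r,\alpha+b}\quad(b\in\R).
\]
For $r\in\N_0$ we have $|u|_{r,\alpha}^2\sim\sum_{j\le r}\int_0^\infty x^{-2\alpha}(D^ju)^2\,\frac{\d x}x$, which is the norm of \cite{GW}. In particular,
\begin{equation}\label{between}
|u|_{r,\alpha}\lesssim|u|_{r,\alpha_0}+|u|_{r,\alpha_1}\qquad\text{for } r\in\N_0,\ \alpha_0\le\alpha\le\alpha_1.
\end{equation}
By Leibniz' rule, duality, and interpolation, we also have for all real $r$
\begin{equation}\label{mult}
|\varphi u|_{r,\alpha}\lesssim\max_{0\le j\le|r|+1}\|D^j\varphi\|_{L^\infty}\,|u|_{r,\alpha}.
\end{equation}

\subsubsection{Interpolation Spaces}
Fix $1<p<\infty$. Let $B_{r,\alpha}:=(H_{r-4,\alpha-1},H_{r,\alpha})_{1-\frac1p,p}$ be the real interpolation space, with norm
\begin{equation}\label{def-B}
\|u\|_{B_{r,\alpha}}^p=\int_0^\infty\Big(\frac{K_{r,\alpha}(\tau,u)}{\tau}\Big)^p\d\tau,\qquad
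K_{r,\alpha}(\tau,u):=\inf_{u=u'+u''}\big(|u'|_{r-4,\alpha-1}+\tau|u''|_{r,\alpha}\big).
\end{equation}
In \cite{GW} it is called $H_{r-\frac4p,\alpha-\frac1p,p}$. It is a Banach space in which the intersection of the couple, and hence $C_\mathrm{c}^\infty((0,\infty))$, is dense \cite[\S3.4]{BL}.

We say that $H_{r,\alpha}$ has \emph{weight} $\alpha$ and that $B_{r,\alpha}$ has \emph{weight} $\alpha-\frac1p$. If $E$ is one of these spaces and $\omega$ is its weight, then
\begin{equation}\label{dilation}
\|u(\lambda\,\cdot)\|_E=\lambda^\omega\|u\|_E\qquad\text{for }\lambda>0.
\end{equation}
For $H_{r,\alpha}$ this is clear. For $B_{r,\alpha}$ it follows from $K_{r,\alpha}(\tau,u(\lambda\,\cdot))=\lambda^{\alpha-1}K_{r,\alpha}(\lambda\tau,u)$.

Whenever the limits exist, put $u_0:=\lim_{x\searrow0}u$ and $u_\beta:=\lim_{x\searrow0}x^{-\beta}(u-u_0)$. The part of $u$ that must be subtracted in a space of weight $\omega$ is
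\[
\pi_\omega u:=\begin{cases}0&\text{if }\omega<0,\\ u_0&\text{if }0<\omega<\beta,\\ u_0+u_\beta x^\beta&\text{if }\omega>\beta.\end{cases}
\]
Both $P=D(D-\beta)$ and $\pp(D)$ annihilate $\pi_\omega u$. The following lemma, proved in \S\ref{sec-elliptic}, treats the two kinds of spaces together.

\begin{lemma}\label{lem-hardy}
Let $\alpha\in\R$, let $(E_r)_r$ be either of the scales $(H_{r,\alpha})_r$ and $(B_{r,\alpha})_r$, and let $\omega$ be its weight. Let $r\ge5$ be an integer.
\begin{enumerate}
\item[(a)] If $u\in E_r$ and $0\le j\le r-5$, then $D^ju$ is continuous and $|D^ju(x)|\lesssim x^\omega\|u\|_{E_r}$.
\item[(b)] If $\omega\notin\{0,\beta\}$, then $P\colon E_r\to E_{r-2}$ is an isomorphism.
\item[(c)] Suppose that $\omega\notin\{0,\beta\}$, that $u\in C^0((0,\infty))$ vanishes as $x\to\infty$, and that $Pu\in E_{r-2}$. Then $\pi_\omega u$ exists, and $u-\pi_\omega u$ is the preimage of $Pu$ under the isomorphism in \textup{(b)}.
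\end{enumerate}
\end{lemma}

\subsubsection{Parabolic Spaces}
We fix parameters with
\begin{equation}\label{param}
0<\delta<\tilde\delta<\min\{\tfrac1p,\beta-\tfrac1p\},\qquad\beta+\delta<1,\qquad k,\tilde k\in\N_0,\qquad\tilde k\ge\max\{k,1\}.
\end{equation}
Let $\II$ consist of the four triples $(r,\alpha,a)$ in the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
(r,\alpha,a)&B_{r,\alpha}\text{ in the notation of \cite{GW}}&\pi_{\alpha-1/p}\,u&\pi_\alpha u\\ \hline
(\tilde k+8,\frac1p-\tilde\delta,0)&H_{\tilde k+8-4/p,\,-\tilde\delta,\,p}&0&u_0\\
(\tilde k+8,\frac1p+\tilde\delta,0)&H_{\tilde k+8-4/p,\,\tilde\delta,\,p}&u_0&u_0\\
(k+8,\beta-\delta,\beta-\frac1p)&H_{k+8-4/p,\,\beta-1/p-\delta,\,p}&u_0&u_0\\
(k+8,\beta+\delta,\beta-\frac1p)&H_{k+8-4/p,\,\beta-1/p+\delta,\,p}&u_0&u_0+u_\beta x^\beta
\end{array}
\]
Each triple satisfies $0<\alpha<1$ and $0\le a<1-\frac1p$, and neither $\alpha$ nor $\alpha-\frac1p$ equals $0$ or $\beta$. Define
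\begin{align*}
\tn{u^{(0)}}_0^p&:=\sum_\pm\|u^{(0)}-\pi_{\pm\tilde\delta}u^{(0)}\|^p_{B_{\tilde k+8,1/p\pm\tilde\delta}},\qquad\qquad
\tn f_1^p:=\sum_\II\|t^af\|^p_{L^p(H_{r-4,\alpha-1})},\\
\tn u^p&:=\sum_\II\Big(\sup_{t\ge0}\|t^a(u-\pi_{\alpha-1/p}\,u)\|_{B_{r,\alpha}}^p+\|t^a\partial_tu\|^p_{L^p(H_{r-4,\alpha-1})}+\|t^a(u-\pi_\alpha u)\|^p_{L^p(H_{r,\alpha})}\Big).
\end{align*}
Let $U^{(0)}$, $F$, and $U$ be the spaces on which these norms are finite. For $u\in U$ we also require $t^a(u-\pi_{\alpha-1/p}\,u)\in BC^0(B_{r,\alpha})$ for each triple. Term by term these are the spaces of \cite[\S2.2.3]{GW}, with equivalent norms. As an intersection of weighted Bochner spaces, $F$ is complete.

\subsection{The Main Result}

\subsubsection{Well-posedness and asymptotic stability}

\begin{theorem}\label{thm-main}
Let $n\in(1,3)\setminus\{\frac32\}$, and let $p\in(1,\infty)$, $\delta$, $\tilde\delta$, $k$, $\tilde k$ satisfy \eqref{param}. There is an $\eps>0$, depending only on these parameters, with the following property. If $u^{(0)}\in U^{(0)}$ and $\tn{u^{(0)}}_0<\eps$, then \eqref{cauchy} has exactly one solution $u\in U$. It is classical, in that $\partial_tu$ and $u,Du,\dots,D^4u$ are continuous on $[0,\infty)\times(0,\infty)$, and
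\begin{equation}\label{apriori}
\tn u\lesssim\tn{u^{(0)}}_0 .
\end{equation}
The map $[0,\infty)\ni t\mapsto u(t)\in U^{(0)}$ is continuous, and $\tn{u(t)}_0\to0$ as $t\to\infty$. Thus the reference profile is asymptotically stable.
\end{theorem}

\subsubsection{Discussion}
Theorem~\ref{thm-main} contains \cite[Theorem~2.3]{GW}. The hypotheses there are
\[
0<\delta<\tilde\delta<\min\{-\gamma_2,\beta-\tfrac1p,\tfrac1p,1-\tfrac1p\},\qquad\tilde k>k+\tfrac12+\tfrac3p,
\]
together with the coercivity estimate
\[
\Re\int_0^\infty x^{-2\alpha}\,\overline w\,\pp(D)w\,\tfrac{\d x}x\gtrsim|w|_{2,\alpha}^2\qquad\text{for complex test functions } w
\]
at the four weights $\alpha=\frac1p-1\pm\tilde\delta$ and $\alpha=\beta-1\pm\delta$. Of the conditions \eqref{param}, only $\beta+\delta<1$ needs checking. By Plancherel's identity, coercivity at $\alpha$ implies $\Re\pp(\alpha+i\xi)>0$ for all $\xi\in\R$, and so $\pp(\alpha)>0$. Since $\pp\le0$ on $[0,\beta]$ and $\beta-1+\delta<\beta$, this forces $\beta-1+\delta<0$.

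Coercivity is not otherwise needed. Every $p>1/\beta$ is admissible, provided $\delta<\tilde\delta$ are small.

\subsubsection{Regularity at the free boundary}
Lemma~\ref{lem-hardy}(a) and the last triple in $\II$ give
\[
u(t,x)=u_0(t)+u_\beta(t)x^\beta+O(x^{\beta+\delta})\qquad\text{for almost every } t.
\]
By \eqref{pointwise} below, $\sup_x|u(t,x)|\lesssim\tn{u(t)}_0$. So for small data $H=1+u$ stays close to $1$, and the von Mises transform can be inverted.

\section{Maximal Regularity for the Linear Problem}\label{sec-linear}
We now solve
\begin{equation}\label{linear}
\partial_tu+x^{-1}\pp(D)u=f\quad\text{for } t,x>0,\qquad u|_{t=0}=u^{(0)}.
\end{equation}
Since $Dx^{-1}=x^{-1}(D-1)$, we have
\begin{equation}\label{commute}
P\,x^{-1}\pp(D)=LP,\qquad L:=x^{-1}\qq(D),\qquad\qq(\zeta):=(\zeta-\gamma_1)(\zeta-\gamma_2)(\zeta-1)(\zeta-1-\beta).
\end{equation}
Thus $v=Pu$ should satisfy $\partial_tv+Lv=Pf$. We estimate $v$ in \S\ref{sec-diag}--\S\ref{sec-hom} and return to $u$ in \S\ref{sec-elliptic}--\S\ref{sec-mr}.

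\subsection{Diagonalization}\label{sec-diag}
Let $\mathcal H$ be the linear span of all spaces $H_{r,\alpha}$ with $r\in\R$ and $|\alpha|<1$. Put
\[
\sigma(r,\alpha):=r-4\alpha+\gamma_1+\gamma_2+\beta,\qquad\text{so that}\qquad\sigma(r+4b,\alpha+b)=\sigma(r,\alpha)\quad(b\in\R).
\]

\begin{lemma}\label{lem-diag}
There is a linear bijection $T\colon\mathcal H\to\mathcal H$ that restricts to an isomorphism $H_{r,\alpha}\to H_{\sigma(r,\alpha),\alpha}$ for all $r\in\R$ and $|\alpha|<1$, and that satisfies
\begin{equation}\label{intertwine}
TLv=x^{-1}Tv\qquad\text{for } v\in H_{r,\alpha},\ 0<\alpha<1.
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
G(\zeta):=\frac{\Gamma(1-\gamma_1+\zeta)\,\Gamma(1-\gamma_2+\zeta)}{\Gamma(1-\zeta)\,\Gamma(1+\beta-\zeta)}\qquad\text{for }|\Re\zeta|<1.
\]
By \eqref{roots} all four arguments have positive real part, so $G$ is holomorphic and has no zeros. Also $G(\bar\zeta)=\overline{G(\zeta)}$. Stirling's formula gives $|\Gamma(b+i\xi)|\sim(1+|\xi|)^{b-\frac12}e^{-\frac\pi2|\xi|}$ for $\xi\in\R$, locally uniformly in $b>0$. The exponentials cancel in the quotient, and
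\begin{equation}\label{stirling}
|G(\alpha+i\xi)|\sim(1+|\xi|)^{4\alpha-\gamma_1-\gamma_2-\beta},
\end{equation}
locally uniformly in $\alpha\in(-1,1)$. Hence multiplication of $\hat v$ by $G$ on the line $\Re\zeta=\alpha$ is an isomorphism $H_{r,\alpha}\to H_{\sigma(r,\alpha),\alpha}$, whose inverse is multiplication by $1/G$.

These operators are compatible. If $v$ is a test function, then $\hat v$ is entire and decays rapidly in vertical strips. By Cauchy's theorem and \eqref{stirling},
\[
Tv(x):=\frac1{2\pi i}\int_{\Re\zeta=\alpha}G(\zeta)\,\hat v(\zeta)\,x^\zeta\,\d\zeta
\]
does not depend on $\alpha\in(-1,1)$. Cutting off and mollifying in $\log x$ is an approximation by test functions that converges in all spaces $H_{r,\alpha}$ simultaneously. So $T$ is well defined on $\mathcal H$. The same argument applied to $1/G$ gives its inverse.

Finally, $\Gamma(z+1)=z\Gamma(z)$ yields $G(\zeta)=\qq(\zeta)G(\zeta-1)$ for $0<\Re\zeta<1$. On the line $\Re\zeta=\alpha$ we therefore have
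\[
\widehat{TLv}(\zeta-1)=G(\zeta-1)\,\qq(\zeta)\,\hat v(\zeta)=G(\zeta)\,\hat v(\zeta)=\widehat{x^{-1}Tv}(\zeta-1).\qedhere
\]
\end{proof}

Define a semigroup on $\mathcal H$ by
\[
S(t):=T^{-1}e^{-t/x}\,T,\qquad t\ge0.
\]
For $b\ge0$, each $D$-derivative of $(z/x)^be^{-z/x}$ is this function times a polynomial in $z/x$. It is therefore bounded uniformly in $x>0$ and $|\arg z|\le\frac\pi4$. By \eqref{mult},
\[
|e^{-t/x}w|_{\sigma,\alpha+b}=|x^{-b}e^{-t/x}w|_{\sigma,\alpha}\lesssim t^{-b}|w|_{\sigma,\alpha}.
\]
With $\sigma=\sigma(r,\alpha)=\sigma(r+4b,\alpha+b)$, Lemma~\ref{lem-diag} turns this into the smoothing estimate
\begin{equation}\label{smoothing}
|S(t)v|_{r+4b,\alpha+b}\lesssim t^{-b}|v|_{r,\alpha}\qquad\text{for } t>0,\ -1<\alpha\le\alpha+b<1.
\end{equation}

\subsection{Inhomogeneous Equation}
We use de Simon's theorem \cite{deS}, see also \cite[\S1]{KW}: \emph{Let $A$ generate a bounded analytic $C_0$-semigroup on a complex Hilbert space $X$, let $1<p<\infty$, and let $g\in L^p(X)$. Then $w(t)=\int_0^te^{(t-s)A}g(s)\,\d s$ lies in the domain of $A$ for almost every $t$, and $\|Aw\|_{L^p(X)}\le C\|g\|_{L^p(X)}$ with $C$ independent of $g$.}

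\begin{lemma}\label{lem-inhom}
Let $r\in\R$, $0<\alpha<1$, and $0\le a<1-\frac1p$. Then $(S*g)(t):=\int_0^tS(t-s)g(s)\,\d s$ satisfies
\[
\|t^a(S*g)\|_{L^p(H_{r,\alpha})}\lesssim\|t^ag\|_{L^p(H_{r-4,\alpha-1})}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality $g$ is integrable near $t=0$, so $S*g$ is defined.

First let $a=0$. Put $\sigma:=\sigma(r,\alpha)$, and let $X$ be the complexification of $H_{\sigma,\alpha-1}=TH_{r-4,\alpha-1}$. By \eqref{mult}, the multiplication operators $e^{-z/x}$ with $|\arg z|\le\frac\pi4$ are uniformly bounded on $X$. Applied to a test function, they depend holomorphically on $z$. By density they form a bounded analytic $C_0$-semigroup, whose generator acts as multiplication by $-1/x$. De Simon's theorem gives
\[
\|T(S*g)\|_{L^p(H_{\sigma,\alpha})}=\|x^{-1}T(S*g)\|_{L^p(X)}\lesssim\|Tg\|_{L^p(X)},
\]
which is the claim by Lemma~\ref{lem-diag}.

For $a>0$ put $g_a(s):=s^ag(s)$ and write
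\[
t^a(S*g)(t)=(S*g_a)(t)+\int_0^t\big((t/s)^a-1\big)S(t-s)g_a(s)\,\d s.
\]
The first term has just been estimated. By \eqref{smoothing} with $b=1$ and the substitution $s=\lambda t$, the $H_{r,\alpha}$-norm of the second is at most a constant times
\[
\int_0^1\frac{\lambda^{-a}-1}{1-\lambda}\,|g_a(\lambda t)|_{r-4,\alpha-1}\,\d\lambda .
\]
Minkowski's inequality in $L^p(\d t)$ finishes the proof, since $\int_0^1\frac{\lambda^{-a}-1}{1-\lambda}\lambda^{-1/p}\,\d\lambda<\infty$ for $a+\frac1p<1$.
\end{proof}

\subsection{Homogeneous Equation}\label{sec-hom}

\begin{lemma}\label{lem-hom}
For every $(r,\alpha,a)\in\II$,
\[
\|t^aS(t)v^{(0)}\|_{L^p(H_{r-2,\alpha})}\lesssim\sum_\pm\|v^{(0)}\|_{B_{\tilde k+6,1/p\pm\tilde\delta}}.
\]
\end{lemma}

\begin{proof}
Let $a=0$, so that $r-2=\tilde k+6$ and $\alpha=\frac1p\pm\tilde\delta$. For any decomposition $v^{(0)}=v'+v''$, estimate \eqref{smoothing} with $b=1$ and $b=0$ gives
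\[
|S(t)v^{(0)}|_{\tilde k+6,\alpha}\lesssim t^{-1}|v'|_{\tilde k+2,\alpha-1}+|v''|_{\tilde k+6,\alpha}.
\]
The infimum of the right-hand side is $K_{\tilde k+6,\alpha}(t,v^{(0)})/t$, and the claim follows from \eqref{def-B}.

Now let $a=\beta-\frac1p$. We write $S(t)=S(\frac t2)S(\frac t2)$ and use $k\le\tilde k$, then \eqref{smoothing} with $b=a$, and then \eqref{between}:
\[
t^a|S(t)v^{(0)}|_{k+6,\beta\pm\delta}\lesssim|S(\tfrac t2)v^{(0)}|_{\tilde k+6,\frac1p\pm\delta}\lesssim|S(\tfrac t2)v^{(0)}|_{\tilde k+6,\frac1p-\tilde\delta}+|S(\tfrac t2)v^{(0)}|_{\tilde k+6,\frac1p+\tilde\delta}.
\]
The right-hand side is controlled in $L^p(\d t)$ by the first case.
\end{proof}

\subsection{Elliptic Regularity}\label{sec-elliptic}

\begin{proof}[Proof of Lemma~\ref{lem-hardy}]
\textbf{Proof of (a).} The space $E_r$ embeds into $H_{r-4,\alpha-1}+H_{r,\alpha}$. Restriction to $(\frac12,2)$ maps this sum boundedly into $H^{r-4}((\frac12,2))\subset C^{r-5}([\frac12,2])$. This gives the claim near $x=1$. The general case follows from \eqref{dilation}, because $D$ commutes with dilations.

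\medskip

\textbf{Proof of (b).} It suffices to show that $D-\gamma\colon E_{m+1}\to E_m$ is an isomorphism for all real $m$ and $\gamma\ne\omega$. It is bounded, by interpolation in the case of $B_{m,\alpha}$. Its kernel in the space of distributions is spanned by $x^\gamma$, which lies in no $E_m$ by \eqref{dilation}. For $v\in E_m$ set
\[
R_\gamma v:=\int_0^1\lambda^{-\gamma}v(\lambda\,\cdot)\,\tfrac{\d\lambda}\lambda\quad\text{if }\gamma<\omega,\qquad
R_\gamma v:=-\int_1^\infty\lambda^{-\gamma}v(\lambda\,\cdot)\,\tfrac{\d\lambda}\lambda\quad\text{if }\gamma>\omega.
\]
Dilations are strongly continuous on $E_m$, since test functions are dense. By \eqref{dilation} the integrals converge in $E_m$, and $\|R_\gamma v\|_{E_m}\le|\omega-\gamma|^{-1}\|v\|_{E_m}$. Since $D-\gamma$ acts on $\lambda^{-\gamma}v(\lambda\,\cdot)$ as $\lambda\partial_\lambda$, we have $(D-\gamma)R_\gamma v=v$.

It remains to gain one derivative. Fix $\gamma_*<\alpha-1$. On each $H_{m',\alpha-1}$ and $H_{m',\alpha}$, the operator $R_{\gamma_*}$ is the Mellin multiplier $(\zeta-\gamma_*)^{-1}$. Hence it maps $E_m$ boundedly to $E_{m+1}$, again by interpolation in the case of $B_{m,\alpha}$. The function $u=R_\gamma v$ solves $(D-\gamma_*)u=v+(\gamma-\gamma_*)u\in E_m$. As $D-\gamma_*$ is injective on $E_m$, we conclude that $u=R_{\gamma_*}(v+(\gamma-\gamma_*)u)$, and so $\|u\|_{E_{m+1}}\lesssim\|v\|_{E_m}$.

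\medskip

\textbf{Proof of (c).} Let $\tilde u\in E_r$ be the preimage of $Pu$. Then $u-\tilde u=c_0+c_1x^\beta$ with constants $c_0,c_1$, and $|\tilde u|\lesssim x^\omega\|\tilde u\|_{E_r}$ by (a). Letting $x\to\infty$ shows that $c_1=0$ if $\omega<\beta$, and that also $c_0=0$ if $\omega<0$. Letting $x\searrow0$ shows that $c_0=u_0$ if $\omega>0$, and that also $c_1=u_\beta$ if $\omega>\beta$. In every case $u-\tilde u=\pi_\omega u$.
\end{proof}

\subsection{Parabolic Maximal \texorpdfstring{$L^p$}{Lp}-Regularity}\label{sec-mr}

\begin{proposition}\label{prop-linear}
For $u^{(0)}\in U^{(0)}$ and $f\in F$, problem \eqref{linear} has exactly one solution $u=:\Sigma(u^{(0)},f)$ in $U$. It satisfies
\[
\tn u\lesssim\tn{u^{(0)}}_0+\tn f_1\qquad\text{and}\qquad\lim_{t\to\infty}\tn{u(t)}_0=0.
\]
For each $\tau>0$, the restriction $u|_{[0,\tau]}$ depends only on $u^{(0)}$ and $f|_{[0,\tau]}$.
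\end{proposition}

\begin{proof}
Put $N:=\tn{u^{(0)}}_0+\tn f_1$, and let $(r,\alpha,a)$ be any triple in $\II$.

\medskip

\textbf{Construction of $v$.} Let $v^{(0)}:=Pu^{(0)}$ and $g:=Pf$. Since $P$ annihilates constants, we have $\|v^{(0)}\|_{B_{\tilde k+6,1/p\pm\tilde\delta}}\lesssim N$. Also $\|t^ag\|_{L^p(H_{r-6,\alpha-1})}\lesssim N$. Define
\begin{equation}\label{duhamel}
v(t):=S(t)v^{(0)}+(S*g)(t).
\end{equation}
Lemmas~\ref{lem-inhom} and~\ref{lem-hom} give $\|t^av\|_{L^p(H_{r-2,\alpha})}\lesssim N$, and hence $\|t^aLv\|_{L^p(H_{r-6,\alpha-1})}\lesssim N$.

For $w:=Tv$, formula \eqref{duhamel} is the variation-of-constants formula for the ordinary differential equation $\partial_tw+x^{-1}w=Tg$, in which $x$ is a parameter. So $w(t)=w(0)+\int_0^t(Tg-x^{-1}w)\,\d s$. By \eqref{intertwine} this means
\begin{equation}\label{v-eq}
v(t)=v^{(0)}+\int_0^t(g-Lv)\,\d s.
\end{equation}
In particular, $\phi:=|\partial_tv|_{r-6,\alpha-1}+|v|_{r-2,\alpha}$ satisfies $\|t^a\phi\|_{L^p(0,\infty)}\lesssim N$.

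\medskip

\textbf{Traces in time.} For $\tau>0$ we have
\[
v(t)=-\int_0^\tau\big(1-\tfrac s\tau\big)\,\partial_tv(t+s)\,\d s+\frac1\tau\int_0^\tau v(t+s)\,\d s,
\]
so that $K_{r-2,\alpha}(\tau,v(t))\le\int_0^\tau\phi(t+s)\,\d s$. Hardy's inequality and \eqref{def-B} yield
\begin{equation}\label{trace}
\|v(t)\|_{B_{r-2,\alpha}}\le\tfrac p{p-1}\,\|\phi\|_{L^p(t,\infty)}.
\end{equation}
Consequently
\[
\|t^av(t)\|^p_{B_{r-2,\alpha}}\lesssim\int_t^\infty(t/s)^{ap}\,(s^a\phi(s))^p\,\d s\lesssim N^p.
\]
The integral tends to zero as $t\to\infty$. If $a>0$, it also tends to zero as $t\searrow0$, by dominated convergence. The bound \eqref{trace} holds equally for differences of time translates of $v$, and translations are continuous in $L^p$. Hence $v$ is continuous in $B_{r-2,\alpha}$ for $t>0$, and for $t\ge0$ if $a=0$. Altogether $t^av\in BC^0(B_{r-2,\alpha})$, with norm $\lesssim N$ and limit zero as $t\to\infty$.

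\medskip

\textbf{Recovery of $u$.} Let $u(t)\in B_{\tilde k+8,1/p-\tilde\delta}$ be the solution of $Pu(t)=v(t)$ given by Lemma~\ref{lem-hardy}(b). Then $u(0)=u^{(0)}$. The weight of this space is $-\tilde\delta$, so $u(t,x)\to0$ as $x\to\infty$ by Lemma~\ref{lem-hardy}(a). Part (c) of that lemma now identifies $u-\pi_{\alpha-1/p}\,u$ and $u-\pi_\alpha u$ with the preimages of $v$ in $B_{r,\alpha}$ and $H_{r,\alpha}$, respectively. Therefore
\[
\|t^a(u-\pi_{\alpha-1/p}\,u)\|_{BC^0(B_{r,\alpha})}+\|t^a(u-\pi_\alpha u)\|_{L^p(H_{r,\alpha})}\lesssim N,
\]
and $\tn{u(t)}_0\to0$ as $t\to\infty$. Because $\pp(D)\pi_\alpha u=0$, the function $\tilde f:=f-x^{-1}\pp(D)u$ satisfies $\tn{\tilde f}_1\lesssim N$. By \eqref{commute} and \eqref{v-eq}, $P$ annihilates
\[
u(t)-u^{(0)}-\int_0^t\tilde f\,\d s .
\]
The integral lies in $H_{\tilde k+4,1/p-1-\tilde\delta}$, so all three terms vanish as $x\to\infty$ by Lemma~\ref{lem-hardy}(a). No nonzero combination of $1$ and $x^\beta$ does so, and the expression is zero. Thus $\partial_tu=\tilde f$, which proves \eqref{linear} and $\tn u\lesssim N$. The statement about $u|_{[0,\tau]}$ can be read off from \eqref{duhamel}.

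\medskip

\textbf{Uniqueness.} Let $u\in U$ solve \eqref{linear} with zero data. By \eqref{commute} and \eqref{intertwine}, $w:=TPu$ satisfies $w(t)=-\int_0^tx^{-1}w\,\d s$. Multiply by a test function in $x$. On its support $x^{-1}$ is a bounded multiplier, so Gr\"onwall's lemma gives $w=0$. Hence $Pu=0$, and $u=0$ by Lemma~\ref{lem-hardy}(b).
\end{proof}

\section{The Nonlinear Problem}\label{sec-nonlinear}

\subsection{Nonlinear Estimates}

\begin{lemma}\label{lem-nonlinear}
The map $\NN$ sends $U$ into $F$, and $\NN(0)=0$. If $\tn u,\tn{u'}\le\rho$, then
\[
\tn{\NN(u)-\NN(u')}_1\lesssim(\rho+\rho^4)\,\tn{u-u'}.
\]
\end{lemma}

\begin{proof}
Write $\mathring u:=u-u_0$, and fix $(r,\alpha,a)\in\II$.

\medskip

\textbf{Two bounds for $\mathring u$.} Let $0\le j\le\tilde k+3$. Lemma~\ref{lem-hardy}(a) gives $|D^ju|\lesssim x^{-\tilde\delta}\tn{u(t)}_0$ and $|D^j\mathring u|\lesssim x^{\tilde\delta}\tn{u(t)}_0$. Taking $j=0$ and $x=1$ bounds $u_0$, and so
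\begin{equation}\label{pointwise}
|u_0(t)|\lesssim\tn{u(t)}_0,\qquad|D^j\mathring u(t,x)|\lesssim\min\{1,x^{\tilde\delta}\}\,\tn{u(t)}_0 .
\end{equation}
Put $\kappa:=\min\{2\delta,\tilde\delta\}$ if $\alpha=\beta+\delta$, and $\kappa:=0$ for the other three triples. We claim that
\begin{equation}\label{integral}
\|t^a\mathring u\|_{L^p(H_{r,\alpha-\kappa})}\lesssim\tn u .
\end{equation}
If $\kappa=0$, the left-hand side is a term of $\tn u$. Otherwise $\beta-\delta\le\alpha-\kappa<\beta$, because $\delta<\tilde\delta$. Then Lemma~\ref{lem-hardy}(c) and \eqref{between} give
\[
|\mathring u|_{r,\alpha-\kappa}\lesssim|Pu|_{r-2,\alpha-\kappa}\lesssim\sum_\pm|Pu|_{r-2,\beta\pm\delta}\lesssim\sum_\pm|u-\pi_{\beta\pm\delta}u|_{r,\beta\pm\delta},
\]
and \eqref{integral} follows.

\medskip

\textbf{Structure of $\NN$.} Insert $1+u=(1+u_0)+\mathring u$ into the five-linear form $\MM$. The term without $\mathring u$ vanishes. By \eqref{def-p}, the terms linear in $\mathring u$ add up to $(1+u_0)^4\pp(D)u$. Hence $x\NN(u)$ is a linear combination, with constant coefficients, of
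\begin{align}
&u_0^i\,\pp(D)u,&&1\le i\le4,\label{type1}\\
&u_0^i\,(D^{l_1}\mathring u)\cdots(D^{l_j}\mathring u),&&2\le j\le5,\quad0\le i\le5-j,\quad l_1+\dots+l_j\le4.\label{type2}
\end{align}
Each is the diagonal of an $m$-linear map with $2\le m\le5$. Since $|x^{-1}\cdot|_{r-4,\alpha-1}=|\cdot|_{r-4,\alpha}$, the lemma follows once $t^a$ times each of these maps is shown to be bounded from $U^m$ to $L^p(H_{r-4,\alpha})$. Below, each occurrence of $u$ may stand for a different element of $U$.

\medskip

\textbf{The multilinear bounds.} For \eqref{type1}, use \eqref{pointwise} and $|\pp(D)u|_{r-4,\alpha}\lesssim|u-\pi_\alpha u|_{r,\alpha}$.

Applying up to $r-4$ derivatives to \eqref{type2} produces products of the same form with $l_1+\dots+l_j\le r$. Let $l_1$ be the largest index. The others are at most $\lfloor r/2\rfloor\le\tilde k+3$, since $r\le\tilde k+8$ and $\tilde k\ge1$. Bound all factors except $D^{l_1}\mathring u$ by \eqref{pointwise}. As $j\ge2$, we gain at least one factor $\min\{1,x^{\tilde\delta}\}\le x^\kappa$. What remains is
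\[
|x^\kappa D^{l_1}\mathring u|_{0,\alpha}\lesssim|\mathring u|_{r,\alpha-\kappa},
\]
which is controlled by \eqref{integral}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\eta:=\tn{u^{(0)}}_0<\eps\le1$, and define $\Phi\colon F\to F$ by $\Phi(f):=\NN(\Sigma(u^{(0)},f))$. By Proposition~\ref{prop-linear} and Lemma~\ref{lem-nonlinear}, the solutions $u\in U$ of \eqref{cauchy} are exactly the functions $\Sigma(u^{(0)},f)$ with $f=\Phi(f)$. The same results give a constant $C\ge1$, independent of $\eps$ and $u^{(0)}$, such that
\[
\tn{\Phi(f)}_1\le C\eps\,(\eta+\tn f_1),\qquad\tn{\Phi(f)-\Phi(f')}_1\le C\eps\,\tn{f-f'}_1
\]
whenever $\tn f_1,\tn{f'}_1\le\eps$. Fix $\eps:=\frac1{2C}$. Then
\begin{equation}\label{selfmap}
\tn f_1\le\eps\quad\Longrightarrow\quad\tn{\Phi(f)}_1\le\tfrac12(\eta+\tn f_1)<\eps.
\end{equation}

\medskip

\textbf{Existence.} The map $\Phi$ is a contraction of the closed ball of radius $\eps$ in $F$, so it has exactly one fixed point $f$ there. By \eqref{selfmap}, $\tn f_1\le\eta$. Thus $u:=\Sigma(u^{(0)},f)$ solves \eqref{cauchy} and satisfies \eqref{apriori}.

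\medskip

\textbf{Uniqueness.} Let $f\in F$ be any fixed point of $\Phi$, and put $f_\tau:=\mathbf 1_{[0,\tau]}f$. The last statement of Proposition~\ref{prop-linear} gives $f_\tau=\mathbf 1_{[0,\tau]}\Phi(f_\tau)$, so $\tn{f_\tau}_1\le\tn{\Phi(f_\tau)}_1$. The function $\tau\mapsto\tn{f_\tau}_1$ is continuous and vanishes at $\tau=0$. By \eqref{selfmap} it never takes the value $\eps$. Letting $\tau\to\infty$ gives $\tn f_1\le\eps$, so $f$ is the fixed point found above.

\medskip

\textbf{Regularity and convergence.} Continuity of $t\mapsto u(t)\in U^{(0)}$ is part of $u\in U$, and $\tn{u(t)}_0\to0$ by Proposition~\ref{prop-linear}. Since $\tilde k+3\ge4$, Lemma~\ref{lem-hardy}(a) shows that $u,Du,\dots,D^4u$ are continuous on $[0,\infty)\times(0,\infty)$. Then so is $\partial_tu=-x^{-1}\MM(1+u,\dots,1+u)$, and the solution is classical.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}
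The exponent $n$ entered the proof only through the structure \eqref{def-M}--\eqref{def-p} and the inequalities \eqref{roots}. With the formulas given for $n<\frac32$, these also hold for $\frac12\le n\le1$. Theorem~\ref{thm-main} is therefore valid for the Cauchy problem \eqref{cauchy} in that range too, with the same proof. For $\frac12<n\le1$, well-posedness without the time-weighted terms was anticipated in \cite[\S5]{GW}; here those terms, and with them the expansion up to $x^\beta$, are retained.

At $n=\frac32$ the root $\beta$ merges with $0$. No exponent $p$ then satisfies $\frac1p<\beta$, and we make no claim about this case.

\end{document}
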